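\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Th}{\mathcal T_H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title{Degree-explicit localization in $hp$ numerical homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high-order localized orthogonal decomposition (LOD) computes its basis functions on patches of $\ell$ element layers. The known bound on the resulting error deteriorates as the degree $p$ grows, whereas computations show an improvement. For Cartesian meshes in any dimension and arbitrary symmetric, uniformly elliptic coefficients, the localization error is proved here to be at most $C(p+2)^{-\alpha\ell}$, with $C$ and $\alpha>0$ depending only on the dimension and the contrast. A lower bound for the Laplacian shows that this is sharp up to the value of $\alpha$. Consequently, the $p$ version converges at the rate of the ideal method with a number of layers independent of $p$. Helmholtz problems are covered under the resolution condition $\kappa H\lesssim p+1$. The main tool is a moment-preserving Cl\'ement-type projector, similar in structure to the $hp$ virtual element quasi-interpolant and stable in $L^2$ and $H^1$ uniformly in $p$.
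\end{abstract}

\section{Introduction}
Numerical homogenization approximates elliptic problems with rough coefficients on meshes that do not resolve them, by means of operator-adapted spaces; see the survey \cite{AHP}. In the localized orthogonal decomposition (LOD) \cite{MP,HeP}, the ideal basis functions have global support and are replaced by solutions of problems on patches of $\ell$ element layers. The decay of the ideal functions therefore governs both the cost of the basis and the sparsity of the coarse system.

The $hp$ version of the LOD is due to Maier \cite{Maier}. Its degrees of freedom are the elementwise moments of degree at most $p$. For a right-hand side in $H^s$, the ideal method converges like $(H/p)^{s+1}$, however rough the coefficient is. Dong, Hauck and Maier \cite{DHM} stabilized its localization with respect to the mesh size $H$; see also \cite{KKMW} for a recent application.

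The influence of $p$ on the localization has remained open. The decay estimate in \cite{Maier} has the form $\exp(-c\ell/p)$, so that the theory asks for about $p\log(p/H)$ layers. The experiments in \cite{Maier,DHM} indicate the opposite trend: a higher degree improves the localization. Freese, Hauck, Keil and Peterseim \cite{FHKP} observe the same effect for a related method and refrain from tracking $p$, because the available estimates are pessimistic. To our knowledge, not even a decay rate uniform in $p$ has been proved for the basis of \cite{Maier}.

Two recent results address neighbouring questions. Hauck, Ma and Peterseim \cite{HMP} prove the local super-localization rate conjectured in \cite{HaP}; it concerns different functions, generated by spectrally optimized sources. Ye \cite{Ye} shows that, with boundedly many functions per element, coefficient information from boundedly many layers is insufficient as $H\to0$.

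Here we determine the dependence on $p$ in the Cartesian setting of \cite{Maier,DHM}. If $\psi$ is an ideal basis function and $\psi^\ell$ is its localized counterpart, we prove that
\[
|\psi-\psi^\ell|_{1}\le C\,(p+2)^{-\alpha\ell}\,|\psi|_{1}\qquad\text{for all }p\ge0,\ \ell\ge1,
\]
with $C$ and $\alpha$ depending only on the dimension $d$ and on the contrast. For the Laplacian, we exhibit basis functions whose relative localization error is at least $c\,\ell^{-d/2}(2p+4)^{-\ell-3}$. The worst-case decay rate per layer is thus of exact order $\log(p+2)$, to be compared with $1/p$ in the earlier estimate. The sufficient number of layers drops to the order of $1+|\log H|/\log(p+2)$. The precise statements, which include indefinite problems, are in Theorem~\ref{thm:main}.

Our main tool resembles the $hp$ Cl\'ement quasi-interpolant that Beir\~ao da Veiga, Manzini and Mascotto \cite[Section 3.1]{BMM} built for the a posteriori analysis of virtual elements. They take the skeleton values from a polynomial quasi-interpolant \cite{Melenk} and fix the internal moments by a local energy projection. Stability then comes from the Dirichlet principle, with no loss in $p$. By contrast, the usual LOD argument restores the moments with bubbles alone and bounds them by an inverse estimate, which costs a power of $p$. We use a two-step construction similar to that of \cite{BMM} for the LOD and add two ingredients. First, we reflect the Legendre coefficients of the virtual bubble about the highest degree. This makes the construction stable in $L^2$ as well, so that it can be tensorized. Second, we show that this stability persists under weights that vary by a power of $p$ across a single element. Such weights produce the factor $(p+2)^{-\alpha}$ per layer.

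The proofs use the tensor-product structure of the mesh and of the domain, and the patch problems are assumed to be solved exactly. Unstructured meshes, the fine-scale discretization, and the best value of $\alpha$ are not addressed.

\medskip
Section~\ref{sec:model} describes the problem and the method. Section~\ref{sec:tools} contains the weighted estimates, the bubble operator and the Cl\'ement-type projector. In Section~\ref{sec:analysis}, we derive the upper and lower bounds and collect them in the main theorem.

\paragraph*{Notation}
We write $\|\cdot\|_{0,D}$, $|\cdot|_{s,D}$ and $\|\cdot\|_{s,D}$ for the usual Lebesgue and Sobolev (semi)norms, and omit $D$ when it is the whole domain at hand. Functions may be complex valued, and those in $H^1_0(D)$ are extended by zero. The spaces $\mathbb P_p$ and $\mathbb Q_p$ consist of the polynomials of degree at most $p$ in one variable and in each variable, respectively. Throughout,
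\[
N:=p+1.
\]
The constants hidden in $\lesssim$ and $\approx$ depend only on $d$, except in Sections~\ref{sec:upper}, \ref{sec:error} and~\ref{sec:conclusions}, where they may also depend on the contrast $\Lambda$ introduced below.

\section{Model problem and the $hp$ version of the LOD}\label{sec:model}
This section fixes the assumptions and recalls the method of \cite{Maier,DHM}.

Let $\Omega=(0,1)^d$, $d\ge1$, and $f\in L^2(\Omega)$. We seek $u\in H^1_0(\Omega)$ such that
\begin{equation}\label{eq:problem}
a(u,v):=\int_\Omega (A\nabla u\cdot\nabla v+\nu\,uv)=\int_\Omega fv\qquad\forall v\in H^1_0(\Omega).
\end{equation}
The form $a$ is bilinear and symmetric; $a^K$ denotes the same integral over a set $K$. We assume:
\begin{itemize}
\item[(\textbf{A1})] $A$ is a measurable real symmetric matrix field with eigenvalues in $[1,\Lambda]$, and $\nu$ is a measurable complex function with $|\nu|\le\kappa^2$, where $\kappa\ge0$;
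\item[(\textbf{A2})] with $\en{v}^2:=|v|_1^2+\kappa^2\|v\|_0^2$, the constant $\gamma:=\inf_v\sup_y|a(v,y)|/(\en v\,\en y)$, taken over $H^1_0(\Omega)\setminus\{0\}$, is positive.
\end{itemize}
The main case is the diffusion problem $\kappa=0$, for which (\textbf{A2}) is automatic. The general case includes heterogeneous Helmholtz problems, possibly with an absorbing potential.

\subsection{The fine-scale space}
Let $\Th$ be a uniform partition of $\Omega$ into cubes of side $H$, extended to $\R^d$ when needed. Given $p\ge0$, let $\Pi$ be the $L^2$ projector onto the functions that are in $\mathbb Q_p$ on each element. We recall from \cite{Schwab} that
\begin{equation}\label{eq:hp}
\|v-\Pi v\|_{0,K}\le C(d,s)\,(H/N)^s|v|_{s,K}\qquad\text{for all } K\in\Th \text{ and all integers }0\le s\le N.
\end{equation}
For $r\ge0$, let $\omega_K^r$ be the intersection of $\Omega$ with the open cube concentric with $K$ of side $(1+2r)H$, and let $\omega_K^\infty=\Omega$. The fine-scale spaces are
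\[
W(\omega):=\{w\in H^1_0(\omega)\mid\Pi w=0\},\qquad W:=W(\Omega).
\]
We impose a resolution condition, which is void for $\kappa=0$:
\begin{itemize}
\item[(\textbf{P1})] $\kappa H\le c_0N$, where $c_0>0$ is sufficiently small, depending only on $d$.
\end{itemize}
By \eqref{eq:hp} and (\textbf{P1}),
\begin{equation}\label{eq:coercive}
\operatorname{Re}a(w,\overline w)\ge\tfrac12|w|_1^2\ge\tfrac14\en w^2\qquad\forall w\in W.
\end{equation}

\subsection{Basis functions and correctors}
Let $\ell\in\{1,2,\dots\}\cup\{\infty\}$ and $K\in\Th$. For $q\in\mathbb Q_p$, the basis function $\psi^\ell_{K,q}\in H^1_0(\omega_K^\ell)$ of \cite{Maier} is determined by
\begin{equation}\label{eq:basis}
\Pi\psi^\ell_{K,q}=q\,1_K,\qquad a(\psi^\ell_{K,q},w)=0\quad\forall w\in W(\omega_K^\ell).
\end{equation}
The element corrector $\Cc_K^\ell v\in W(\omega_K^\ell)$ of $v\in H^1_0(\Omega)$ solves
\[
a(\Cc_K^\ell v,w)=a^K(v,w)\qquad\forall w\in W(\omega_K^\ell),
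\]
and $\Cc^\ell:=\sum_K\Cc^\ell_K$. Both problems are well posed by \eqref{eq:coercive}, and
\begin{equation}\label{eq:basiscorr}
\psi^\ell_{K,q}=\beta-\Cc_K^\ell\beta\qquad\text{for every }\beta\in H^1_0(K)\text{ with }\Pi\beta=q\,1_K.
\end{equation}

\subsection{The discrete problem}
Let $\Ic$ be a bounded linear operator on $H^1_0(\Omega)$ such that
\begin{equation}\label{eq:I}
\Pi\Ic=\Pi,\qquad\Ic w=0\quad\forall w\in W,
\end{equation}
and let $\en\Ic$ be its operator norm. We set $R^\ell:=(\Id-\Cc^\ell)\Ic$ and $V^\ell:=R^\ell H^1_0(\Omega)$. Since $\Pi R^\ell=\Pi$ and $R^\ell$ vanishes on $W$, the operator $R^\ell$ is a projector with kernel $W$, and $\dim V^\ell=(N/H)^d$. The method reads
\begin{equation}\label{eq:method}
\text{find }u^\ell\in V^\ell\text{ such that}\quad a(u^\ell,v)=\int_\Omega fv\quad\forall v\in V^\ell.
\end{equation}
If $\Ic$ maps into element bubbles, then $V^\ell$ is spanned by the functions \eqref{eq:basis}, and \eqref{eq:method} is the method of \cite{Maier}. In \cite{DHM}, the bubbles are combined with a lowest-order quasi-interpolant. A third choice is constructed in Section~\ref{sec:clement}.

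\section{Technical tools}\label{sec:tools}
We prove weighted bounds for Legendre expansions in Section~\ref{sec:legendre}, use them to study a bubble operator in Section~\ref{sec:bubble}, and build the Cl\'ement-type projector in Section~\ref{sec:clement}.

\subsection{Weighted estimates for Legendre expansions}\label{sec:legendre}
Let $I=(-1,1)$, let $L_n$ be the Legendre polynomials with $L_n(1)=1$, and let $\Pi_n$ be the $L^2(I)$ projector onto $\mathbb P_n$. In terms of the moments $m_n(v):=\int_IvL_n$, orthogonality and the three-term recurrence give
\begin{equation}\label{eq:parseval}
\|v\|_0^2=\sum_{n\ge0}(n+\tfrac12)|m_n(v)|^2,\qquad
\int_I(1\mp x)|v|^2=\frac12\sum_{n\ge0}(n+1)|m_n(v)\mp m_{n+1}(v)|^2.
\end{equation}
We introduce the weights
\begin{equation}\label{eq:phi}
\rho_\pm(x):=1\mp x+N^{-1},\qquad\varphi:=\log(\rho_-/\rho_+).
\end{equation}
They satisfy $0<\varphi'\le2N$, $\varphi(0)=0$ and $\varphi(\pm1)=\pm\log(2p+3)$.

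We use three classical results. In the first two, $\sigma=(1\mp x)^s$ with $s\in\{-\frac18,0,\frac18\}$.
\begin{itemize}
\item[(a)] $\|\sigma\Pi_nv\|_0\lesssim\|\sigma v\|_0$ uniformly in $n$; this holds for every fixed $|s|<\frac14$, see \cite{Muckenhoupt}.
\item[(b)] $\|\sigma q'\|_0\lesssim n^2\|\sigma q\|_0$ for all $q\in\mathbb P_n$; this holds whenever $\sigma^2$ is a doubling weight, see \cite{MT}.
\item[(c)] An operator bounded by $C$ in the norms $\|\sigma_0\cdot\|_0$ and $\|\sigma_1\cdot\|_0$ is bounded by $C$ in the norm $\|\sigma_0^{1-\theta}\sigma_1^\theta\cdot\|_0$ for $0\le\theta\le1$, see \cite{SW}.
\end{itemize}
We call an operator on $L^2(I)$ \emph{admissible} if it is bounded, uniformly in $p$, in the four norms $\|\rho_\pm^{1/8}\cdot\|_0$ and $\|\rho_\pm^{-1/8}\cdot\|_0$. Sums, products and adjoints of admissible operators are admissible. By (c), every admissible $T$ satisfies
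\begin{equation}\label{eq:adm}
\|e^{t\varphi}Tv\|_0\lesssim\|e^{t\varphi}v\|_0\qquad\text{for }|t|\le\tfrac1{16}.
\end{equation}

Set $\mu_n(v):=-\int_IvL_n'$, and let $Dv\in\mathbb P_N$ be defined by $m_n(Dv)=\mu_n(v)$ for $0\le n\le N$. Since $L_1',\dots,L_N'$ span $\mathbb P_p$, we have $Dv=0$ if and only if $\Pi_pv=0$. For a real sequence $b=(b_n)_{n\ge0}$ supported in $[0,M]$, define the reflection $S_{b,M}$ by
\[
m_n(S_{b,M}v)=b_n\,m_{M-n}(v).
\]

\begin{lem}\label{lem:adm}
The operators $\Pi_n$, uniformly in $n$, and $N^{-2}D$ are admissible. So is $S_{b,M}$, provided that $N\ge8$, $M\in\{2N,2N+1\}$, and
\begin{equation}\label{eq:b}
|b_n|+N|b_{n+1}-b_n|\lesssim1,\qquad b_n=0\ \text{ unless }\min(n,M-n)\ge N/4.
\end{equation}
\end{lem}
\begin{proof}
By duality, it suffices to bound each operator and its adjoint in $\|\rho_\pm^{1/8}\cdot\|_0$.

We have $D^*v=-(\Pi_Nv)'$. By (a) and (b), $\Pi_n$ and $N^{-2}D^*$ are bounded for all the weights $\sigma$ listed there. So are their adjoints, since the list is invariant under $\sigma\mapsto\sigma^{-1}$. The first claim follows from $\rho_\pm^{1/4}\approx(1\mp x)^{1/4}+N^{-1/4}$.

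For $S=S_{b,M}$, we write
\[
m_n(Sv)\mp m_{n+1}(Sv)=b_n\big(m_{M-n}(v)\mp m_{M-n-1}(v)\big)\mp(b_{n+1}-b_n)\,m_{M-n-1}(v).
\]
All indices in the nonzero terms are comparable to $N$. Hence \eqref{eq:parseval} gives
\[
\|Sv\|_0\lesssim\|v\|_0,\qquad\int_I(1\mp x)|Sv|^2\lesssim\int_I(1\mp x)|v|^2+N^{-2}\|v\|_0^2.
\]
Thus $S$ is bounded in $\|\rho_\pm^{1/2}\cdot\|_0$ and, by (c), in $\|\rho_\pm^{1/8}\cdot\|_0$. Finally, $S^*=S_{b^*,M}$ with $b^*_n=b_{M-n}(M-n+\frac12)/(n+\frac12)$, and $b^*$ satisfies \eqref{eq:b}.
\end{proof}

For $v\in H^1(I)$, an integration by parts shows that
\begin{equation}\label{eq:D}
Dv=\Pi_Nv'-v(1)k_++v(-1)k_-,\qquad k_\pm:=\sum_{n=0}^N(n+\tfrac12)(\pm1)^nL_n.
\end{equation}
If $\Pi_pv=0$, then $Dv=0$, and so $\sum_{n=0}^N(n+\frac12)|v(1)-(-1)^nv(-1)|^2\le\|v'\|_0^2$. Both parities of $n$ occur in this sum. Together with \eqref{eq:hp}, we obtain
\begin{equation}\label{eq:Y}
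\|v\|_Y:=\|v'\|_0+N\big(\|v\|_0+|v(1)|+|v(-1)|\big)\lesssim\|v'\|_0\qquad\text{if }\Pi_pv=0.
\end{equation}

\subsection{A bubble operator}\label{sec:bubble}
By \eqref{eq:D}, the primitive $\int_{-1}^xDv$ has the least energy among the functions in $H^1_0(I)$ with the same moments as $v$ up to degree $p$. Its second derivative is in $\mathbb P_p$, so it is the one-dimensional virtual bubble of \cite{BMM}. To obtain stability in $L^2$, we continue the moments of $Dv$ beyond the index $N$ by reflection.

Fix a smooth function $\chi$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. We use the same letter for the sequence $\chi_n:=\chi(n/N-1)$, and define $Bv$ by
\begin{equation}\label{eq:B}
(Bv)(-1)=0,\qquad(Bv)'=Dv+(\Id-\Pi_N)S_{\chi,2N}Dv.
\end{equation}

\begin{lem}\label{lem:B}
The operator $B$ maps $L^2(I)$ into $H^1_0(I)$ and satisfies $\Pi_pB=\Pi_p$ and $B\Pi_p=B$. For $|t|\le\frac1{16}$,
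\begin{subequations}
\begin{align}
&\|e^{t\varphi}Bv\|_0+N^{-2}\|e^{t\varphi}(Bv)'\|_0\lesssim\|e^{t\varphi}v\|_0&&\forall v\in L^2(I),\label{eq:Ba}\\
&\|e^{t\varphi}(Bv)'\|_0\lesssim\|e^{t\varphi}v'\|_0+N\sum_\pm e^{t\varphi(\pm1)}|v(\pm1)|&&\forall v\in H^1(I).\label{eq:Bb}
\end{align}
\end{subequations}
\end{lem}
\begin{proof}
Since $m_0((Bv)')=\mu_0(v)=0$, we have $Bv\in H^1_0(I)$. Consequently $\mu_n(Bv)=m_n((Bv)')$, that is,
\[
\mu_n(Bv)=\mu_n(v)\quad(n\le N),\qquad\mu_n(Bv)=\chi_n\,\mu_{2N-n}(v)\quad(n\ge N),
\]
where terms with a vanishing factor $\chi_n$ are omitted. This proves the two identities. For each of the finitely many $N<8$, $B$ is bounded from $L^2(I)$ to $H^1(I)$ and the weights are comparable to $1$, so the estimates hold. Let $N\ge8$.

The relation $(2n+1)L_n=L'_{n+1}-L'_{n-1}$ gives $(2n+1)m_n=\mu_{n-1}-\mu_{n+1}$ for $n\ge1$. As $\chi_{N+1}=1$, it follows that $m_N(Bv)=0$. For $n>N$, we get
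\[
\begin{split}
(2n+1)\,m_n(Bv)&=\chi_{n-1}\mu_{2N-n+1}(v)-\chi_{n+1}\mu_{2N-n-1}(v)\\
&=-\chi_{n+1}(4N-2n+1)\,m_{2N-n}(v)+(\chi_{n-1}-\chi_{n+1})\,\mu_{2N+1-n}(v).
\end{split}
\]
Therefore
\[
B=\Pi_p-(\Id-\Pi_N)S_{b,2N}+S_{\widetilde b,2N+1}\,N^{-2}D,
\]
where
\[
b_n=\chi_{n+1}\frac{4N-2n+1}{2n+1},\qquad
\widetilde b_n=N^2\,\frac{\chi_{n-1}-\chi_{n+1}}{2n+1}\ \ (n>N),\qquad\widetilde b_n=0\ \ (n\le N).
\]
The sequences $\chi$, $b$ and $\widetilde b$ satisfy \eqref{eq:b}; note that $\widetilde b_{N+1}=0$. Lemma~\ref{lem:adm}, \eqref{eq:adm} and \eqref{eq:B} now yield \eqref{eq:Ba}, as well as $\|e^{t\varphi}(Bv)'\|_0\lesssim\|e^{t\varphi}Dv\|_0$.

In view of \eqref{eq:D}, the bound \eqref{eq:Bb} follows once we show that $\|e^{t\varphi}k_\pm\|_0\lesssim Ne^{t\varphi(\pm1)}$. By symmetry, we consider $k_+$ only. Since $\rho_+\rho_-\ge N^{-1}$, we have
\[
1\le e^{\varphi(1)-\varphi}=N\rho_+\,\frac{2+N^{-1}}{\rho_-}\le3(N\rho_+)^2.
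\]
As $N\rho_+\ge1$, this gives $e^{2t(\varphi-\varphi(1))}\lesssim N\rho_+$. Finally, \eqref{eq:parseval} implies
\[
\int_IN\rho_+k_+^2=\tfrac12N(N+1)+\tfrac12(N+1)^2\lesssim N^2.\qedhere
\]
\end{proof}

For $\zeta\in\mathbb C$, we set $B_\zeta:=e^{\zeta\varphi}Be^{-\zeta\varphi}$. The next result converts the weighted bounds into smallness. The device of complexifying the exponent is that of Coifman, Rochberg and Weiss \cite{CRW}.

\begin{lem}\label{lem:small}
There is an absolute constant $t_1>0$ with the following property. Let $|t|\le t_1$, $s\in\{0,-t\}$, and let $z\in L^2(I)$ satisfy $\Pi_p(e^{-t\varphi}z)=0$. Then $\|B_sz\|_0\lesssim|t|\,\|z\|_0$. If moreover $z\in H^1(I)$, then
\[
\|(B_sz)'\|_0+N\|B_sz\|_0\lesssim|t|\,\|z'\|_0.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:B} with exponent $\operatorname{Re}\zeta$ and by $|\varphi'|\le2N$, the operators $B_\zeta$ with $|\zeta|\le\frac1{16}$ are uniformly bounded on $L^2(I)$ and on $(H^1(I),\|\cdot\|_Y)$. They depend holomorphically on $\zeta$. The Schwarz lemma gives $\|B_\zeta-B\|\lesssim|\zeta|$ in both operator norms.

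The hypothesis implies $B_tz=0$, so $B_sz=(B_s-B_t)z$. This proves the $L^2$ estimate and $\|B_sz\|_Y\lesssim|t|\,\|z\|_Y$. Applying \eqref{eq:Y} to $z-Bz$, we find
\[
\|z\|_Y\le\|z-Bz\|_Y+\|Bz\|_Y\lesssim\|z'\|_0+|t|\,\|z\|_Y.
\]
For small $t_1$, the last term is absorbed, and $\|z\|_Y\lesssim\|z'\|_0$.
\end{proof}

\subsection{A Cl\'ement-type projector}\label{sec:clement}
We now carry out two steps similar to those of \cite{BMM}: a quasi-interpolant provides the nodal values, and $B$ restores the internal moments. Because of the factor $N$ in \eqref{eq:Bb}, the nodal values must be accurate to order $N^{-1}$. For $v=\sum_na_nL_n$, we use the Riesz mean
\[
Fv:=\sum_n\theta_na_nL_n,\qquad\theta_n:=\max(1-n^2/N^2,0).
\]
It is a contraction in $L^2(I)$, reproduces constants, and satisfies $F\Pi_p=F$.

\begin{lem}\label{lem:F}
For all $v\in H^1(I)$, we have $\|(Fv)'\|_0+N|(v-Fv)(\pm1)|\lesssim\|v'\|_0$.
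\end{lem}
\begin{proof}
By density, let $v$ be a polynomial. For $n\ge-1$, set $s_n(v):=\sum_{j\ge0}a_{n+1+2j}$. Then $v'=\sum_{n\ge0}(2n+1)s_n(v)L_n$, and
\[
\|v'\|_0^2=2\sum_{n\ge0}(2n+1)|s_n(v)|^2,\qquad v(\pm1)=s_{-1}(v)\pm s_0(v).
\]
Since $a_k=s_{k-1}(v)-s_{k+1}(v)$, a summation by parts yields
\[
|s_n(Fv)-\theta_{n+1}s_n(v)|\le\sum_{k\ge1}|\theta_{k+1}-\theta_{k-1}|\,|s_k(v)|\le\frac4{N^2}\sum_{k=1}^Nk\,|s_k(v)|\lesssim N^{-1}\|v'\|_0.
\]
As $s_n(Fv)=0$ for $n\ge N$, this bounds $\|(Fv)'\|_0$. The cases $n=-1$ and $n=0$ bound the endpoint values, because $\theta_0=1$ and $\theta_1=1-N^{-2}$.
\end{proof}

\begin{prop}\label{prop:P}
For every $K\in\Th$, there is a linear operator $P_K$ on $L^2(\R^d)$ such that:
\begin{itemize}
\item[(i)] $\Pi P_K=\Pi$ and $P_K\Pi=P_K$;
\item[(ii)] $\|P_Kv\|_0\lesssim\|v\|_0$, and $|P_Kv|_1\lesssim|v|_1$ for $v\in H^1(\R^d)$;
\item[(iii)] on each element, $P_Kv$ depends only on $v$ on that element and on those touching it;
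\item[(iv)] if $v$ vanishes outside a box that is a union of elements and contains $K$, so does $P_Kv$.
\end{itemize}
Moreover, $P_K=P^{(1)}\cdots P^{(d)}$, where $P^{(i)}$ acts in the variable $x_i$ and has these properties in dimension one.
\end{prop}
\begin{proof}
By scaling, we take $H=2$. Let first $d=1$, and let $F$ and $B$ act interval by interval. In the manner of Scott and Zhang \cite{SZ}, each node $\xi$ will take its value from one side only, namely the side farther from $K$. Let $h_\xi$ be supported on the other interval adjacent to $\xi$, and be affine there, with value $1$ at $\xi$ and $0$ at the opposite endpoint. We set
\[
Jv:=Fv+\sum_\xi h_\xi\,\big((Fv)(2\xi-\cdot)-Fv\big),\qquad P_K:=J+B(\Id-J).
\]
Both one-sided limits of $Jv$ at $\xi$ equal the limit of $Fv$ from the side farther from $K$. Hence $Jv$ and $P_Kv$ are continuous.

Property (i) follows from $J\Pi=J$ and Lemma~\ref{lem:B}. On an interval $T$, the functions $Jv$ and $P_Kv$ depend only on $v$ on $T$ and on the neighbours of $T$ that are farther from $K$. This gives (iii) and (iv). The $L^2$ bound in (ii) follows from \eqref{eq:Ba}.

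Let $\widetilde T$ be the union of $T$ and its neighbours. The operator $J$ reproduces constants locally, so Lemma~\ref{lem:F} and the Poincar\'e inequality on $\widetilde T$ give
\[
\|(Jv)'\|_{0,T}+N\max_{\partial T}|v-Jv|\lesssim\|v'\|_{0,\widetilde T}.
\]
By \eqref{eq:Bb} with $t=0$, we obtain $\|(P_Kv)'\|_{0,T}\lesssim\|v'\|_{0,\widetilde T}$, which completes (ii).

For $d>1$, we take the product of the one-dimensional operators. The derivative $\partial_i$ commutes with $P^{(j)}$ for $j\ne i$. The $H^1$ bound thus follows from the $H^1$ stability of $P^{(i)}$ and the $L^2$ stability of the other factors. The remaining properties tensorize directly.
\end{proof}

\begin{remark}\label{rem:I}
The following operators satisfy \eqref{eq:I}.
\begin{itemize}
\item $\Ic=P_K$, for any one fixed $K$. Then $\en\Ic\lesssim1$. By (iii), $V^\ell$ has a basis supported in patches of $\ell+1$ layers.
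\item $\Ic=\Bc$, the elementwise tensor product of $B$, which gives the method of \cite{Maier}. By \eqref{eq:Ba}, we have $\|\Bc v\|_0+HN^{-2}|\Bc v|_1\lesssim\|v\|_0$, so $\en\Ic\lesssim N^2/H$.
\item $\Ic=I_H+\Bc(\Id-I_H)$, which is the construction of \cite{DHM} with the present bubbles. Here $I_H$ is the multilinear quasi-interpolant that averages the element means at interior vertices and vanishes on $\partial\Omega$. Its standard stability and approximation properties give $\en\Ic\lesssim N^2$.
\end{itemize}
\end{remark}

\section{Localization error analysis}\label{sec:analysis}
We construct weighted test functions in Section~\ref{sec:test} and deduce the decay of the correctors in Section~\ref{sec:upper}. Section~\ref{sec:error} treats the error of the method and Section~\ref{sec:lower} the lower bound. The results are gathered in Section~\ref{sec:conclusions}.

\subsection{Weighted test functions}\label{sec:test}
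Following Combes and Thomas \cite{CT}, we would like to test the equation for $w\in W$ with $\sigma^2w$, where $\sigma$ is a growing weight. This product is not in $W$. We show that a small correction brings it back to $W$, although $\sigma$ changes by a power of $p$ across each element.

In this subsection, we dilate and translate $\Omega$ so that $H=2$ and a given element $K$ is $I^d$. We extend $\varphi$ to $\R$ by $\varphi(x+2)=\varphi(x)+2\log(2p+3)$. The extension is continuous and increasing, and
\begin{equation}\label{eq:phiglobal}
|\varphi'|\le2N,\qquad\varphi(j)=j\log(2p+3)\quad\forall j\in\mathbb Z.
\end{equation}

\begin{prop}\label{prop:test}
There is $t_0=t_0(d)>0$ with the following property. Let $|t|\le t_0$, $1\le i\le d$, and $\sigma(x):=e^{t\varphi(x_i)}$. Then every $w\in W$ satisfies $N\|\sigma w\|_0\lesssim\|\sigma\nabla w\|_0$, and there is $v\in W$ such that
\begin{equation}\label{eq:test}
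\|\sigma^{-1}\nabla v-\sigma\nabla w\|_0+N\|\sigma^{-1}v-\sigma w\|_0\lesssim|t|\,\|\sigma\nabla w\|_0.
\end{equation}
\end{prop}
\begin{proof}
Let $i=1$. We factor $\Pi=\Pi^{(1)}\Pi'$ and $P_K=P^{(1)}P'$, where the primed operators act in $x_2,\dots,x_d$ and are the identity if $d=1$. The operators $B$ and $B_s$ act in $x_1$, interval by interval; additive constants in $\varphi$ do not affect $B_s$. By Lemma~\ref{lem:B} and Proposition~\ref{prop:P},
\begin{equation}\label{eq:BP}
\Pi BP'=\Pi.
\end{equation}

Set $g:=\sigma w$ and $z:=P'g$. Then $z\in H^1_0(\Omega)$ and $|z|_1\lesssim|g|_1$. Since $\sigma$ commutes with $P'$ and $P'=P'\Pi'$, we have
\[
\Pi^{(1)}(\sigma^{-1}z)=P'\Pi'\Pi^{(1)}w=0.
\]
Hence $z$ satisfies the hypothesis of Lemma~\ref{lem:small} on each mesh interval of almost every line parallel to the $x_1$ axis. So do the derivatives $\partial_jz$ for $j\ge2$.

For $s\in\{0,-t\}$, let $y_s:=B_sz$. This function vanishes outside $\Omega$ and on the mesh hyperplanes orthogonal to the $x_1$ axis, and $\partial_jy_s=B_s\partial_jz$ for $j\ge2$. We apply the second estimate of Lemma~\ref{lem:small} to $z$ and the first one to $\partial_jz$. It follows that $y_s\in H^1_0(\Omega)$ and
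\begin{equation}\label{eq:ys}
|y_s|_1+N\|y_s\|_0\lesssim|t|\,|g|_1.
\end{equation}

By \eqref{eq:BP}, $g-y_0\in W$. Thus \eqref{eq:hp} and \eqref{eq:ys} give $N\|g\|_0\lesssim|g|_1$. Since $\sigma\nabla w=\nabla g-t\varphi'g\,e_1$, we deduce that
\begin{equation}\label{eq:g}
\|\sigma\nabla w-\nabla g\|_0\lesssim|t|\,|g|_1.
\end{equation}
For small $t_0$, this implies $|g|_1\approx\|\sigma\nabla w\|_0$ and proves the first claim.

Finally, we set
\[
v:=\sigma(g-y_{-t})=(\Id-BP')(\sigma g),
\]
which belongs to $W$ by \eqref{eq:BP}. We have $\sigma^{-1}v-\sigma w=-y_{-t}$ and
\[
\sigma^{-1}\nabla v-\nabla g=-\nabla y_{-t}+t\varphi'(g-y_{-t})\,e_1.
\]
Now \eqref{eq:test} follows from \eqref{eq:phiglobal}, \eqref{eq:ys} and \eqref{eq:g}.
\end{proof}

\subsection{Upper bounds}\label{sec:upper}
We bound in turn the tail of an element corrector, its localization error, and the sum of these errors. We write $\en v_K$ for the norm $\en\cdot$ restricted to $K$.

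\begin{prop}\label{prop:decay}
Let (\textbf{A1}) and (\textbf{P1}) hold, and let $\tau:=c(d)\Lambda^{-1/2}$ with $c(d)>0$ small enough. For all $K\in\Th$ and $y\in H^1_0(\Omega)$,
\begin{subequations}
\begin{align}
&|\Cc_K^\infty y|_{1,\Omega\setminus\omega_K^r}+\frac NH\|\Cc_K^\infty y\|_{0,\Omega\setminus\omega_K^r}\lesssim(2p+3)^{-2\tau r}\en y_K,&&r=0,\tfrac12,1,\tfrac32,\dots,\label{eq:decay}\\
&\en{(\Cc_K^\infty-\Cc_K^\ell)y}\lesssim(p+2)^{-\tau\ell}\en y_K,&&\ell=1,2,\dots\label{eq:trunc}
\end{align}
\end{subequations}
\end{prop}
\begin{proof}
We rescale as in Section~\ref{sec:test}, which leaves $\kappa H$ unchanged. Let $w:=\Cc_K^\infty y$. We apply Proposition~\ref{prop:test} with $t=\pm\tau$ and set $E:=\|A^{1/2}\sigma\nabla w\|_0\ge\|\sigma\nabla w\|_0$. With $C=C(d)$,
\[
\begin{split}
\operatorname{Re}a(w,\overline v)&\ge E^2-\Lambda^{1/2}E\,\|\sigma^{-1}\nabla v-\sigma\nabla w\|_0-\kappa^2\|\sigma w\|_0\|\sigma^{-1}v\|_0\\
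&\ge\big(1-C\Lambda^{1/2}\tau-Cc_0^2\big)E^2\ge\tfrac12E^2,
\end{split}
\]
provided that $c(d)$ and $c_0$ are small. On the other hand,
\[
|a(w,\overline v)|=|a^K(y,\overline v)|\lesssim\en y_K\big(\|\sigma^{-1}\nabla v\|_0+\kappa\|\sigma^{-1}v\|_0\big)\sup_K\sigma\lesssim\en y_K\,E\,(2p+3)^\tau.
\]
Therefore $\|\sigma\nabla w\|_0+N\|\sigma w\|_0\lesssim(2p+3)^\tau\en y_K$. The set $\Omega\setminus\omega_K^r$ is covered by the $2d$ half-spaces $\{\pm x_i\ge1+2r\}$. On each of them, the corresponding weight is at least $(2p+3)^{\tau(1+2r)}$ by \eqref{eq:phiglobal}. This proves \eqref{eq:decay}.

Next, let $0\le\eta\le1$ vanish on $\omega_K^{\ell-1/2}$, equal $1$ on $\Omega\setminus\omega_K^\ell$, and satisfy $|\nabla\eta|\lesssim H^{-1}$. By Proposition~\ref{prop:P} (i) and (iv),
\[
\widetilde w:=(\Id-P_K)((1-\eta)w)\in W(\omega_K^\ell).
\]
Since $P_Kw=0$, we have $w-\widetilde w=(\Id-P_K)(\eta w)$. The function $\Cc_K^\ell y$ is the Galerkin approximation of $w$ in $W(\omega_K^\ell)$. C\'ea's lemma, Proposition~\ref{prop:P} (ii) and \eqref{eq:decay} give
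\[
\en{w-\Cc_K^\ell y}\lesssim|\eta w|_1\lesssim(2p+3)^{-\tau(2\ell-1)}\en y_K.
\]
This implies \eqref{eq:trunc}, since $2\ell-1\ge\ell$.
\end{proof}

From now on, $\alpha:=\tau/2$. Consider a basis function $\psi^\infty_{K,q}$, and let $\beta:=P_K\psi^\infty_{K,q}=P_K(q1_K)$. By Proposition~\ref{prop:P}, we have $\beta\in H^1_0(K)$, $\Pi\beta=q1_K$, and $\en\beta\lesssim\en{\psi^\infty_{K,q}}$. Hence \eqref{eq:basiscorr} and \eqref{eq:trunc} yield
\begin{equation}\label{eq:basisloc}
\en{\psi^\infty_{K,q}-\psi^\ell_{K,q}}\lesssim(p+2)^{-\alpha\ell}\en{\psi^\infty_{K,q}}.
\end{equation}

The summation over the elements follows \cite{MP,HeP}. It is uniform in $p$ thanks to Proposition~\ref{prop:P}.

\begin{lem}\label{lem:sum}
Under (\textbf{A1}) and (\textbf{P1}), we have $\en{(\Cc^\infty-\Cc^\ell)y}\lesssim(p+2)^{-\alpha\ell}\en y$ for all $y\in H^1_0(\Omega)$ and $\ell\ge1$.
\end{lem}
\begin{proof}
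Let $e_K:=(\Cc_K^\infty-\Cc_K^\ell)y$ and $e:=\sum_Ke_K\in W$. Given $K$, let $0\le\eta\le1$ vanish on $\omega_K^{\ell+1}$, equal $1$ on $\Omega\setminus\omega_K^{\ell+2}$, and satisfy $|\nabla\eta|\lesssim H^{-1}$. The function $w:=(\Id-P_K)(\eta\overline e)\in W$ vanishes on $\omega_K^\ell$ by Proposition~\ref{prop:P} (iii). Therefore
\[
a(e_K,w)=a^K(y,w)-a(\Cc_K^\ell y,w)=0.
\]
Since $\overline e-w=(\Id-P_K)((1-\eta)\overline e)$, Proposition~\ref{prop:P} (ii) and \eqref{eq:hp} give
\[
|a(e_K,\overline e)|\lesssim|e_K|_1\,|(1-\eta)e|_1\lesssim|e_K|_1\,|e|_{1,\omega_K^{\ell+2}}.
\]
Each element lies in at most $(2\ell+5)^d$ of these patches. Summing over $K$ and using \eqref{eq:coercive} and \eqref{eq:trunc}, we get $\en e\lesssim\ell^{d/2}(p+2)^{-2\alpha\ell}\en y$. Finally, $\ell^{d/2}\lesssim2^{\alpha\ell}\le(p+2)^{\alpha\ell}$.
\end{proof}

\subsection{The error of the method}\label{sec:error}
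Set $\delta:=\en\Ic(p+2)^{-\alpha\ell}$. The range of $\Id-\Ic$ lies in $W$, where $\Cc^\infty$ is the identity. Hence $R^\infty=\Id-\Cc^\infty$, and Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:R}
\en{(R^\infty-R^\ell)v}\lesssim\delta\,\en v\qquad\forall v\in H^1_0(\Omega).
\end{equation}
For all $w\in W$, we have $a(\Cc^\infty u,w)=\int_\Omega(f-\Pi f)w$. From \eqref{eq:hp}, \eqref{eq:coercive} and \eqref{eq:R}, it follows that
\begin{equation}\label{eq:best}
\en{u-R^\ell u}\le\en{\Cc^\infty u}+\en{(R^\infty-R^\ell)u}\lesssim\frac HN\|f-\Pi f\|_0+\delta\,\en u.
\end{equation}
If $\kappa=0$, C\'ea's lemma gives $\en{u-u^\ell}\lesssim\en{u-R^\ell u}$ for every $\ell\ge1$.

For $\kappa>0$, we argue by perturbation as in \cite{Peterseim}. Assume that $\delta\le c_1\gamma$, with $c_1=c_1(d,\Lambda)$ small. Since $\gamma\le\Lambda$, we have $\en{R^\ell}\lesssim1$. If $v\in V^\ell$ and $w\in W$, then $v=R^\ell v$ and $a(R^\infty v,w)=0$. So \eqref{eq:R} implies
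\begin{equation}\label{eq:almost}
|a(v,w)|\lesssim\delta\,\en v\,\en w\qquad\forall v\in V^\ell,\ w\in W.
\end{equation}
Given $v\in V^\ell$, choose $y\in H^1_0(\Omega)$ with $\en y=1$ and $|a(v,y)|\ge\gamma\en v$. Applying \eqref{eq:almost} to $w=y-R^\ell y$, we obtain $|a(v,R^\ell y)|\ge\frac12\gamma\en v$ if $c_1$ is small enough. Thus the inf-sup constant of $a$ on $V^\ell$ is $\gtrsim\gamma$, and \eqref{eq:method} is well posed. Galerkin orthogonality and \eqref{eq:almost} with $w=u-R^\ell u$ then give
\[
\gamma\,\en{u^\ell-R^\ell u}\lesssim\sup_{v\in V^\ell\setminus\{0\}}\frac{|a(u-R^\ell u,v)|}{\en v}\lesssim\delta\,\en{u-R^\ell u}.
\]
Hence $\en{u-u^\ell}\lesssim\en{u-R^\ell u}$ in this case too.

\subsection{Lower bound}\label{sec:lower}
We bound the tail of a basis function from below by pairing it with an explicit growing solution.

\begin{prop}\label{prop:lower}
Let $A$ be the identity, $\kappa=0$, $p\ge0$, $\ell\ge1$ and $H=1/(2\ell+3)$, and let $K$ be the central element. There is $q\in\mathbb Q_p\setminus\{0\}$ such that
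\[
|\psi^\infty_{K,q}|_{1,\Omega\setminus\omega_K^\ell}\gtrsim\ell^{-d/2}(2p+4)^{-\ell-3}\,|\psi^\infty_{K,q}|_1.
\]
\end{prop}
\begin{proof}
We rescale so that $K=I^d$. Given two numbers $z_\pm$, define $z\in\mathbb P_{p+2}$ by
\begin{equation}\label{eq:z}
z(-1)=z_-,\qquad z'=z_+k_+-z_-k_-.
\end{equation}
Since $\int_Ik_\pm=1$, we have $z(1)=z_+$. By \eqref{eq:D}, $Dz=0$, that is, $\Pi_pz=0$. Moreover,
\[
k_\pm(\pm1)=\tfrac12(N+1)^2,\qquad k_\pm(\mp1)=\tfrac12(-1)^N(N+1).
\]
Gluing translates of \eqref{eq:z} with nodal values $U_j$, $j\in\mathbb Z$, therefore gives a function $U\in C^1(\R)$ exactly when
\[
U_{j+1}+U_{j-1}=(-1)^N(2p+4)\,U_j\qquad\forall j\in\mathbb Z.
\]
We take $U_j=((-1)^N\varrho)^j$, where $\varrho+\varrho^{-1}=2p+4$ and $1<\varrho<2p+4$. Then $U(x+2)=(-1)^N\varrho\,U(x)$, and $U''$ is piecewise in $\mathbb P_p$. Since $U$ is not affine, $U''$ does not vanish identically on $I$. We also have
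\begin{equation}\label{eq:U}
\|U\|_{1,I}\lesssim\|U''\|_{0,I}.
\end{equation}
For $p\ge1$, this follows from $\Pi_1U=0$; for $p=0$, it concerns a single function.

We regard $U$ as a function of $x_1$ on $\Omega$, and set $q:=-U''|_K$ and $\psi:=\psi^\infty_{K,q}$. An integration by parts gives
\[
\int_\Omega\nabla\psi\cdot\nabla U=-\int_\Omega(\Pi\psi)\,U''=\|q\|_{0,K}^2.
\]
Let $\widetilde U$ be built like $U$, but with the values at the two end nodes of $\Omega$ replaced by $0$. Let $0\le\eta(x_2,\dots,x_d)\le1$ equal $1$ on the cross-section of $\omega_K^\ell$, vanish on the boundary of the cross-section of $\Omega$, and satisfy $|\nabla\eta|\lesssim1$; for $d=1$, let $\eta=1$. Then $v:=\eta\widetilde U$ belongs to $W$ and equals $U$ on $\omega_K^\ell$.

By \eqref{eq:Y}, \eqref{eq:z} and $\|k_\pm\|_0\lesssim N$, the $H^1$ norm of $\widetilde U$ on each interval is bounded by a multiple of that of $U$. With \eqref{eq:U}, this gives $|U-v|_1\lesssim\ell^{d/2}\varrho^{\ell+1}\|q\|_{0,K}$. Since $a(\psi,v)=0$,
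\[
\|q\|_{0,K}^2=\int_{\Omega\setminus\omega_K^\ell}\nabla\psi\cdot\nabla(U-v)\lesssim\ell^{d/2}\varrho^{\ell+1}\|q\|_{0,K}\,|\psi|_{1,\Omega\setminus\omega_K^\ell}.
\]
Finally, the Dirichlet principle and Remark~\ref{rem:I} give $|\psi|_1\le|\Bc(q1_K)|_1\lesssim N^2\|q\|_{0,K}$.
\end{proof}

\subsection{Conclusions}\label{sec:conclusions}
The next theorem combines \eqref{eq:basisloc}, Section~\ref{sec:error} and Proposition~\ref{prop:lower}. For the last item, recall that $\psi^\ell_{K,q}$ vanishes outside $\omega_K^\ell$.

\begin{thm}\label{thm:main}
Assume (\textbf{A1}), (\textbf{A2}) and (\textbf{P1}). There are $\alpha>0$, equal to $\Lambda^{-1/2}$ times a constant depending only on $d$, and $C,c_1>0$, depending only on $d$ and $\Lambda$, such that the following holds for all $H$, all $p\ge0$ and all $\ell\ge1$.
\begin{itemize}
\item[(i)] For all $K\in\Th$ and $q\in\mathbb Q_p$,
\[
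\en{\psi^\infty_{K,q}-\psi^\ell_{K,q}}\le C\,(p+2)^{-\alpha\ell}\,\en{\psi^\infty_{K,q}}.
\]
\item[(ii)] Let $\Ic$ satisfy \eqref{eq:I}. If $\kappa=0$, or if $\en\Ic(p+2)^{-\alpha\ell}\le c_1\gamma$, then \eqref{eq:method} has a unique solution, and
\[
\en{u-u^\ell}\le C\Big(\frac H{p+1}\|f-\Pi f\|_0+\en\Ic\,(p+2)^{-\alpha\ell}\,\en u\Big).
\]
For the projector of Proposition~\ref{prop:P}, $\en\Ic$ is bounded in terms of $d$ only.
\item[(iii)] For the Laplacian and $H=1/(2\ell+3)$, there are $K\in\Th$ and $q\in\mathbb Q_p\setminus\{0\}$ such that
\[
|\psi^\infty_{K,q}-\psi^\ell_{K,q}|_1\ge C^{-1}\ell^{-d/2}(2p+4)^{-\ell-3}\,|\psi^\infty_{K,q}|_1.
\]
\end{itemize}
\end{thm}

By (i), the relative localization error tends to zero as $p\to\infty$ even with a single layer. By (iii), this convergence is in general only algebraic. Moreover, no bound $C_p\,\vartheta_p^{\,\ell}$ that is uniform in $H$ and $\ell$ can have $\vartheta_p<1/(2p+4)$.

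\begin{remark}
Let $\kappa=0$ and $f\in H^s(\Omega)$ for an integer $0\le s\le p+1$. With the projector of Proposition~\ref{prop:P}, the theorem and \eqref{eq:hp} give
\[
|u-u^\ell|_1\le C(d,\Lambda,s)\Big(\frac H{p+1}\Big)^{s+1}\|f\|_s
\qquad\text{whenever}\qquad
\ell\ge\frac{s+1}\alpha\Big(1+\frac{|\log H|}{\log(p+2)}\Big).
\]
For the other two choices in Remark~\ref{rem:I}, and in particular for the unmodified method of \cite{Maier}, the same estimate holds with $s+3$ in place of $s+1$ in the condition on $\ell$. For fixed $s$, a number of layers independent of $p$ therefore suffices for the $p$ version. It is also independent of $H$ as soon as $p\ge H^{-\varepsilon}$ for a fixed $\varepsilon>0$.
\end{remark}

\begin{remark}
Let $\kappa\ge2$, and suppose that \eqref{eq:problem} is polynomially well posed, in the sense that $\gamma\ge\kappa^{-n}$ for some $n\ge0$. With the projector of Proposition~\ref{prop:P}, the conclusion of Theorem~\ref{thm:main} (ii) holds under the conditions
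\[
\frac{\kappa H}{p+1}\le c_0,\qquad\ell\,\log(p+2)\ge C(d,\Lambda,n)\log\kappa.
\]
They are the $hp$ counterpart of the conditions $\kappa H\lesssim1$ and $\ell\gtrsim\log\kappa$ in \cite{Peterseim}, and require a number of unknowns per wavelength that is independent of $p$ and $\kappa$. Impedance boundary conditions, which are used in \cite{Peterseim}, are not treated here.
\end{remark}

\end{document}
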